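# One-Loop Amplitudes for $e^+e^-\to\bar qq\bar QQ$ with Any Number of Like-Helicity Gluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the leading-color one-loop amplitude for a vector boson, four massless quarks and $n$ positive-helicity gluons, for all $n$, in the split-helicity ordering. The result includes the rational terms and the dependence on the number of flavors. At $n=0$ it is the amplitude $A_6^{++}$ of Bern, Dixon, Kosower and Weinzierl, together with its closed-loop companions. Logarithms and rational terms are explicit finite sums. Box and triangle coefficients follow by substitution into an explicit function whose terms have at most six propagators. The derivation treats the gluons as a self-dual background field and makes no assumption about complex factorization.

## 1. Introduction

Precise predictions for jets produced together with a lepton pair require loop amplitudes with many partons. The one-loop four-quark amplitudes were found by Bern, Dixon, Kosower and Weinzierl [1] and, summed over helicities, by Glover and Miller [2]. The two-quark two-gluon amplitudes followed [3]. The four-parton amplitudes are now known at two loops in leading color [4], and have led to the four-jet rate at next-to-next-to-leading order [5]. One-loop amplitudes with more partons are evaluated numerically [6], as the five-parton ones are in ref. [5].

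Formulas valid at every multiplicity are much scarcer in QCD. They exist for amplitudes that vanish at tree level [7,8], including Mahlon's result for $e^+e^-$ annihilation into like-helicity gluons. They also exist for gluon and Higgs-plus-gluon amplitudes with two negative helicities [9]. The closest result to ours is a recursive solution for pure-gluon amplitudes with three adjacent negative helicities [10], which relies in part on empirical properties of complex factorization. We know of no all-multiplicity one-loop result for a vector boson and external quarks.

Here we extend the amplitudes $A_6^{++}$, $A_6^{s,++}$ and $A_6^{f,++}$ of ref. [1] to

$$0\to q^+\,g^+\cdots g^+\,\bar Q^+Q^-\bar q^{\,-}\,\bar e^{\,-}e^+ ,$$

where superscripts are helicities. These next-to-maximally-helicity-violating amplitudes have nonzero trees, so they enter next-to-leading-order cross sections.

The method builds on three known facts.

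- Like-helicity gluon currents [11] form a self-dual field [12].
- In such a field, spinor and vector propagators follow from the scalar one [13].
- The scalar propagator is a sum of terms with only two denominators, as in Mahlon's double-off-shell current [8].

We add two observations. For the ordering above, each planar loop has at most one propagator that feels the gluons. The Dirac equation then confines the bubble and rational contributions to integrals with at most four propagators, which can be done once for all $n$.

Section 2 sets up the notation and the propagators. Section 3 states the amplitudes, section 4 derives and checks them, and section 5 summarizes. Two appendices give the integrals and one tree current.

## 2. Basic Tools

### 2.1 Spinors and Momenta

All momenta are outgoing and generic, and $\langle ij\rangle[ji]=s_{ij}$. A vector $p$ is identified with the $2\times2$ matrix in $\langle u|p|v]=[v|\bar p|u\rangle$, so a null vector is $k=|k\rangle[k|$. A bar acts on spinor indices only.

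With $m=n+2$, the legs are

$$1_q^+,\ 2^+,\dots,(m-1)^+,\ m_{\bar Q}^+,\ a_Q^-,\ b_{\bar q}^-,\ c_{\bar e}^-,\ d_e^+ .$$

We assign momenta $x_0,\dots,x_m,y,z$ to the outer faces of a planar diagram by

$$k_r=x_r-x_{r-1},\qquad k_a=y-x_m,\qquad k_b=z-y,\qquad k_c+k_d=x_0-z .$$

The inner face has momentum $(w,\mu)$, with $w$ four-dimensional and $\mu$ in the remaining $-2\epsilon$ dimensions. For a face $p$ put $\ell_p=p-w$ and $D_p=\ell_p^2-\mu^2$, abbreviating the label $x_j$ to $j$. Loop integrals are normalized as

$$\int\equiv\frac{\mu_R^{2\epsilon}}{ic_\Gamma}\int\frac{d^4w\,d^{-2\epsilon}\mu}{(2\pi)^{4-2\epsilon}},\qquad c_\Gamma=\frac{\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{(4\pi)^{2-\epsilon}\,\Gamma(1-2\epsilon)} .$$

The scalar bubble is $B(s)=1/\epsilon+2-\ln(-s/\mu_R^2)$.

Two loop-dependent spinors, with chiral numerators of the kind used in ref. [14], appear throughout:

$$|\omega_r\rangle=\frac{\ell_r|r]}{D_{r-1}D_r},\qquad |\tilde\omega]=\frac{\bar\ell_y|b\rangle}{D_yD_z}.$$

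Since $\ell_r|r]\langle r|\ell_r=\ell_{r-1}(\bar\ell_r-\bar\ell_{r-1})\ell_r$, we have

$$|\omega_r\rangle\langle r|\ell_r=\frac{\ell_{r-1}}{D_{r-1}}-\frac{\ell_r}{D_r}-\frac{\mu^2k_r}{D_{r-1}D_r}.\tag{2.1}$$

### 2.2 Color Decomposition

We consider the color structure $(T^{a_2}\cdots T^{a_{m-1}})_{i_1}^{\ \bar\imath_m}\,\delta_{i_a}^{\ \bar\imath_b}$. With the boson on the $q$ line, its one-loop coefficient is

$$2e^2g^{n+4}N_c\,\bigl(-Q^q+v^ev^q\,\mathcal P_Z(s_{cd})\bigr)\Bigl[A+\frac{n_s-n_f}{N_c}A^s-\frac{n_f}{N_c}A^f+O(N_c^{-2})\Bigr].$$

The couplings, the propagator ratio $\mathcal P_Z$ and the numbers $n_f,n_s$ of fermions and scalars are defined as in ref. [1]. By charge conjugation, attaching the boson to the $Q$ line gives the same primitive amplitudes with $(1,\dots,m,a,b)\to(m,\dots,1,b,a)$, times $(-1)^{n+1}$.

We write

$$A^{\rm tree}=-\frac{i\,T}{s_{cd}},\qquad (A,A^s,A^f)=-\frac{i\,c_\Gamma}{s_{cd}}\,(\Gamma,\Gamma^s,\Gamma^f).$$

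### 2.3 Propagators in the Gluon Background

For $0\le i<j\le m$ define

$$R_{ij}=\frac1{\langle b,i+1\rangle\langle i+1,i+2\rangle\cdots\langle j\,b\rangle},\qquad |\alpha_{ij}]=R_{ij}(\bar x_j-\bar x_i)|b\rangle,\qquad |\Omega_{ij}\rangle=\sum_{r=i+1}^j\langle br\rangle|\omega_r\rangle .$$

Then $R_{ik}R_{kj}=\theta_kR_{ij}$, where $\theta_k=\langle k,k+1\rangle/(\langle kb\rangle\langle b,k+1\rangle)$. The Schouten identity gives $\theta_k\langle b|=\langle k|/\langle kb\rangle-\langle k+1|/\langle k+1,b\rangle$, and therefore

$$\sum_{k=r}^{s-1}\theta_k=\frac{\langle rs\rangle}{\langle rb\rangle\langle bs\rangle},\qquad \sum_{k=r}^{s-1}\theta_k\langle b|\ell_k=\frac{\langle r|\ell_r}{\langle rb\rangle}-\frac{\langle s|\ell_s}{\langle sb\rangle}.\tag{2.2}$$

The covariant momentum in the gluon background is an upper-triangular matrix $X$ on the faces $1,\dots,m-1$:

$$X_{ii}=x_i,\qquad X_{ij}=|b\rangle[\alpha_{ij}| .$$

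Its off-diagonal entries are the Berends–Giele currents [11] with reference spinor $|b\rangle$. Put $\Delta(p)=X-p$. An omitted argument always means $p=w$.

Equation (2.2) at $w=x_i$ gives

$$\sum_{i<k<j}[\alpha_{ik}\,\alpha_{kj}]=(x_j-x_i)^2R_{ij}.\tag{2.3}$$

This is the self-duality equation. It says that $H=\Delta\bar\Delta$ is proportional to the unit matrix in spinor space, with $H_{ii}=\ell_i^2$ and $H_{ij}=R_{ij}\langle b|\ell_i\bar\ell_j|b\rangle$.

At $\mu=0$ the propagators are

$$G=H^{-1},\qquad S=\bar\Delta^{-1},\qquad \bar S=\Delta^{-1},\qquad K=(\bar\Delta\Delta)^{-1}=\bar SS .$$

Their diagonal entries are free propagators, and for $i<j$,

$$\begin{gathered}G_{ij}=R_{ij}\langle b\,\Omega_{ij}\rangle,\qquad S_{ij}=R_{ij}|\Omega_{ij}\rangle\langle b|\ell_j,\qquad \bar S_{ij}=-R_{ij}\,\bar\ell_i|b\rangle\langle\Omega_{ij}|,\\ K_{ij}=R_{ij}\Bigl[\frac{\bar\ell_i|\Omega_{ij}\rangle\langle b|\ell_j}{D_i}-\frac{\bar\ell_i|b\rangle\langle\Omega_{ij}|\ell_j}{D_j}+\bar\ell_i|b\rangle\langle b|\ell_j\sum_{i<r<s\le j}\langle rs\rangle\langle\omega_r\omega_s\rangle\Bigr].\end{gathered}\tag{2.4}$$

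The formula for $G$ is the one in ref. [8]. To verify $S$, note that $(S\bar\Delta)_{ij}$ is $R_{ij}$ times

$$\Bigl(D_j|\Omega_{ij}\rangle+\frac{\ell_i\bar\ell_j|b\rangle}{D_i}-|b\rangle+\sum_k\theta_k|\Omega_{ik}\rangle\langle b|\ell_k\bar\ell_j|b\rangle\Bigr)\langle b| .$$

By (2.2) the sum equals $-D_j|\Omega_{ij}\rangle-\sum_r|\omega_r\rangle\langle r|\ell_r\bar\ell_j|b\rangle$. The last term telescopes by (2.1), and the total vanishes. The same steps applied to $\Delta\bar S$ verify $\bar S$. Finally, $G$ follows from $\langle b|S=G\langle b|\Delta$, and $K$ from the first sum in (2.2).

The wavefunctions of legs $1$ and $m$ in the background are

$$[\psi_j|=\langle b1\rangle[\alpha_{0j}|,\qquad |\chi_i]=\langle bm\rangle|\alpha_{im}].$$

They obey $[\psi|\bar\Delta(x_0)=0$ and $\Delta(x_m)|\chi]=0$ by (2.3). Here and below, suppressed face indices are summed as in matrix multiplication.

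Enlarge $X$ to include the faces $0$ and $m$. The first row of $\Delta\bar S=1$ and the last column of $S\bar\Delta=1$ then give

$$\langle\rho_j|\equiv\frac{([\psi|\bar S)_j}{D_0}=N_j\langle\Omega_{0j}|,\qquad |\sigma_i\rangle\equiv\frac{(S|\chi])_i}{D_m}=N'_i|\Omega_{im}\rangle,\tag{2.5}$$

where $N_j=\langle b1\rangle R_{0j}$ and $N'_i=-\langle bm\rangle R_{im}$.

## 3. The Amplitudes

The amplitudes below are unrenormalized, in the four-dimensional-helicity scheme [15], and valid through $O(\epsilon^0)$. Face indices $i,j$ run from $1$ to $m-1$, and leg indices $r,s$ from $1$ to $m$.

The coefficients are built from tree currents. Setting $w=y$ in (2.5) gives $S(y)|\chi]=|a\rangle\beta$, with $\beta_i=N'_i\langle mb\rangle/\langle ma\rangle$. Define

$$\begin{aligned}|\kappa]&=\bar S(y)|a\rangle\beta, & [\Psi|&=-[\psi\,d]\langle c|S(z), & |\Phi\rangle&=-S(z)|\kappa]\langle ab\rangle,\\ |\phi\rangle&=-\frac{(y-x_0)|d]\langle cb\rangle}{(y-x_0)^2}, & [\pi|&=-\frac{[\psi\,\kappa]\langle a|(y-x_0)}{(y-x_0)^2}, & |\Phi^0\rangle&=-S(x_0)\bigl(|\kappa]\langle a\phi\rangle+|d]\langle c\,\Phi\rangle\bigr).\end{aligned}$$

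The gluon currents sourced by the $Q$ and $q$ lines are

$$J_j=|a\rangle[\kappa_j|,\qquad J'=\bigl(|\phi\rangle[\psi|+|b\rangle[\Psi|\bigr)K(y).$$

We also need

$$E'=J'\bar\Delta(y),\qquad e_i=\langle a|E'_i|a\rangle,\qquad \langle\Psi'|=-\langle a|J'\bar S(x_m).$$

The entries $\Phi^0_1$ and $\Psi'_{m-1}$ contain an on-shell propagator and are set to zero. Every current is a product of a fixed number of the explicit matrices (2.4). The tree amplitude is

$$T=[\psi\,\kappa]\langle a\phi\rangle+[\Psi\,\kappa]\langle ab\rangle=\sum_ie_i\beta_i .$$

### 3.1 Closed Loops

Let $n_r=\langle br\rangle\,|b\rangle[r|$, and define

$$\begin{gathered}\Pi_{ij}(q)=\tfrac23\Bigl[\bigl(4B(q^2)+\tfrac23\bigr)(q\cdot J'_i)(q\cdot J_j)-\bigl(B(q^2)+\tfrac23\bigr)q^2\,J'_i\cdot J_j\Bigr],\\ \bigl(t_{ij},\ t'^{\,\mu}_{ij}\bigr)=R_{ij}\sum_{i<r<s\le j}\langle b|k_r\bar k_s|b\rangle\,\bigl(1,\ x_{r-1}^\mu+x_r^\mu\bigr).\end{gathered}$$

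Then

$$\Gamma^f=\sum_ie_i\beta_i\,B\bigl((x_i-y)^2\bigr)+\sum_{i<r\le j}e_iR_{ij}\beta_j\,\frac{\langle br\rangle\langle b|(x_r-y)|r]}{\langle r|(x_r-y)|r]}\,\ln\frac{-(x_r-y)^2}{-(x_{r-1}-y)^2},\tag{3.1}$$

$$\begin{aligned}\Gamma^s={}&\sum_i\Pi_{ii}(x_i-y)-\sum_{i<r\le j}R_{ij}\int_0^1d\tau\,(n_r\cdot\partial\,\Pi_{ij})(x_r-y-\tau k_r)\\&+\frac13\sum_{j\ge i+2}\Bigl[t_{ij}\,J'_i\cdot J_j+(3Xt+tX-2t')_{ij}\cdot J''_{ji}\Bigr].\end{aligned}\tag{3.2}$$

The $\tau$ integrals are the elementary moments (I.1). The vector $J''_{ji}$ is the tree gluon current of all legs except $i+1,\dots,j$. Appendix II gives it in closed form.

### 3.2 The Leading-Color Primitive Amplitude

Our main result is

$$\boxed{\ \Gamma=\Gamma^{\rm bt}+\Gamma^{\log}+\Gamma^{\rm rat}+4\Gamma^f+\Gamma^s\ }\tag{3.3}$$

The third term is

$$\begin{aligned}\Gamma^{\rm rat}={}&T+\frac12\sum_{i<j}[\Psi_i\,\alpha_{ij}]\langle b\,\Phi_j\rangle+\frac12\sum_{r\le j}N_j\langle br\rangle\langle\Phi^0_j|(x_r-x_0)|r]\\&-\frac12\sum_{i<r}N'_i\langle br\rangle\langle\Psi'_i|(x_r-x_m)|r].\end{aligned}\tag{3.4}$$

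The second is $\Gamma^{\log}=\int\mathcal L$ with scalar triangles omitted, where

$$\begin{aligned}\mathcal L={}&\sum_{i<r}N'_i\langle br\rangle\frac{\langle a|(\ell_y\bar J'_i+E'_i)|\omega_r\rangle}{D_y}\\&+\sum_{r\le j}\Bigl\{-N_j\langle br\rangle\langle a\omega_r\rangle\frac{\langle\phi|\ell_y|\kappa_j]+\beta_j\langle a\phi\rangle}{D_y}+\frac{h_{rj}\langle\Phi_j\omega_r\rangle+N_j\langle br\rangle[dc]\langle c\,\Phi_j\rangle\langle c\,\omega_r\rangle}{D_z}\\&\qquad\quad+\bigl(N_j[dc]\langle cb\rangle\langle rc\rangle-h_{rj}\bigr)\langle a\omega_r\rangle[\kappa_j\tilde\omega]\\&\qquad\quad+\langle ab\rangle\beta_j\Bigl(N_j\langle ra\rangle\langle c\,\omega_r\rangle[d\,\tilde\omega]+\langle br\rangle\langle a\omega_r\rangle\sum_{i<r}R_{ij}[\Psi_i\tilde\omega]\Bigr)\Bigr\}\\&+\sum_j\frac1{D_j}\Bigl\{-\frac{\langle\Phi_j|\ell_j|\Psi_j]}{D_z}+\langle a|\ell_j|\Psi_j][\kappa_j\tilde\omega]+\frac{\langle ab\rangle\beta_j\langle a|\ell_y|\Psi_j]-Y_j}{D_yD_z}\Bigr\}\\&+\frac1{D_0}\Bigl\{-\frac{\langle\phi|\ell_y|\pi]}{D_y}-\langle c|\ell_z|d][\pi\,\tilde\omega]+\frac{\sum_jY_j-[dc]\langle cb\rangle\langle c|\ell_y|\pi]}{D_yD_z}\Bigr\},\end{aligned}\tag{3.5}$$

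and

$$h_{rj}=\langle br\rangle\Bigl(N_j\langle c|\ell_z|d]-\sum_{i<r}R_{ij}\langle b|\ell_i|\Psi_i]\Bigr),\qquad Y_j=N_j\Bigl([dc]\langle cb\rangle^2\langle a|\ell_y|\kappa_j]+\langle ab\rangle^2\beta_j\langle c|\ell_y|d]\Bigr).$$

Equations (I.2)–(I.5) give the integral of every term in (3.5) in terms of $B$ and rational functions.

The remaining term consists of the known scalar boxes and triangles [16], summed over sets $F$ of three or four outer faces:

$$\Gamma^{\rm bt}=\sum_Fc_F\int\frac1{\prod_{p\in F}D_p},\qquad c_F=\frac12\sum_\pm\Bigl[\mathcal I\prod_{p\in F}D_p\Bigr]_{w=w_\pm}.\tag{3.6}$$

Here $\mathcal I$ is the rational function (4.3), and the substitutions are the standard ones [17,18].

- For a box, $w_\pm$ are the two four-dimensional points at which its denominators vanish.
- For a triangle, $w_\pm=w_0+\tau o_\pm+\xi o_\mp/\tau$, and one takes the $\tau^0$ term at large $\tau$. The null vectors $o_\pm$ are orthogonal to the plane of the three faces. The point $w_0$ in that plane and the number $\xi$ are fixed by the three cut conditions.

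## 4. Derivation

### 4.1 The Integrand

The amplitude is the one-loop effective action in background Feynman gauge, evaluated on the tree-level fields [19]. At leading color the inner face carries a closed index loop. Propagators of the $q$ and $Q$ lines that lie in the loop therefore do not feel the external gluons.

Let $P$ be the full covariant momentum and $\boldsymbol\Delta=P-w$. Write $\boldsymbol\Delta\bar{\boldsymbol\Delta}=\mathbf H+\mathbf E$, with $\mathbf E$ traceless in spinor space. The gluon propagator is $-\frac i2g^2\mathcal M^{-1}$, where

$$\mathcal M_{\alpha\beta}=(\mathbf H-\mu^2)g_{\alpha\beta}+2[P_\alpha,P_\beta],\qquad\text{or}\qquad \mathcal M=\bar{\boldsymbol\Delta}\boldsymbol\Delta-\mu^2+\mathbf E .$$

In the second form, $\bar{\boldsymbol\Delta}\boldsymbol\Delta$ acts on the gluon's square-bracket index and $\mathbf E$ on its angle-bracket index. Put $\mathbf K=(\bar{\boldsymbol\Delta}\boldsymbol\Delta-\mu^2)^{-1}$. Until we set $\mu=0$, the propagators $G$ and $K$ also include $\mu^2$. There are four classes of diagrams.

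**Only the $q$ line enters the loop.** Here $P=\begin{pmatrix}X&J\\0&y\end{pmatrix}$, and the only entries of $\mathbf E$ are $\mathbf E_{jy}=\beta_j|a\rangle\langle a|$. Let $f\in\{0,z\}$ label the face on the uncolored side of the quark line. The background quark fields are

$$\boldsymbol\Psi_0=(\psi,\pi),\quad\boldsymbol\Psi_z=(\Psi,0),\quad\boldsymbol\Phi_0=(\Phi^0,\phi_0),\quad\boldsymbol\Phi_z=(\Phi,\phi_z),$$

with $\phi_0=\phi$ and $\phi_z=|b\rangle$. The entries set to zero remove exactly the bubbles on external legs.

The quark propagator in the loop is $-iU$, where

$$U_{ff}=\frac{\ell_f}{D_f},\qquad U_{0z}=\frac{\ell_0|d]\langle c|\ell_z+\mu^2|c\rangle[d|}{D_0D_z},\qquad U_{z0}=0 .$$

The integrand is $\frac12[\boldsymbol\Psi|\gamma^\alpha U\gamma^\beta|\boldsymbol\Phi\rangle\mathcal M^{-1}_{\alpha\beta}$. After a Fierz rearrangement it becomes

$$-[\boldsymbol\Psi_f|\mathbf K\bar U_{ff'}|\boldsymbol\Phi_{f'}\rangle+\frac{[\boldsymbol\Psi_f|K\beta\,\bar U_{ff'}|a\rangle\langle a\phi_{f'}\rangle}{D_y}.$$

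Now use

$$D_0D_z\bar U_{0z}=\langle c|\ell_z|d]\,\bar\ell_z-D_z|d]\langle c|+[dc]\,\bar\ell_z|c\rangle\langle c|$$

and the Dirac equations $\bar\ell_z\boldsymbol\Phi_z=\bar{\boldsymbol\Delta}\boldsymbol\Phi_z$ and $\bar\ell_0\boldsymbol\Phi_0-|d]\langle c\,\boldsymbol\Phi_z\rangle=\bar{\boldsymbol\Delta}\boldsymbol\Phi_0$. The first term of the integrand becomes

$$-\frac{[\boldsymbol\Psi_0|\mathbf K\bar{\boldsymbol\Delta}|\boldsymbol\Phi_0\rangle}{D_0}-\Bigl([\boldsymbol\Psi_z|+\frac{\langle c|\ell_z|d]}{D_0}[\boldsymbol\Psi_0|\Bigr)\frac{\mathbf K\bar{\boldsymbol\Delta}|\boldsymbol\Phi_z\rangle}{D_z}-[dc]\frac{[\boldsymbol\Psi_0|\mathbf K\bar\ell_z|c\rangle\langle c\,\boldsymbol\Phi_z\rangle}{D_0D_z}.\tag{4.1}$$

Setting $\Phi_1^0=0$ violates one row of the Dirac equation. This adds the scaleless term $T/(D_0D_1)$, which integrates to zero.

**Only the $Q$ line enters.** Now $P=\begin{pmatrix}y&J'\\0&X\end{pmatrix}$, $\mathbf E_{yi}=E'_i$, and the quark field is $\boldsymbol\Psi'=(\langle a|,\Psi')$. The same steps give

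$$-\frac{\langle\boldsymbol\Psi'|\boldsymbol\Delta\mathbf K|\chi]}{D_m}+\frac{\langle a|E'\ell_mK|\chi]}{D_mD_y}.\tag{4.2}$$

**Both lines enter.** Planar two-gluon exchange gives

$$\frac{[\boldsymbol\Psi_f|K|\chi]\ {\rm tr}(U_{ff'}\bar\ell_m)\,\langle a\phi_{f'}\rangle}{D_mD_y}.$$

It is ultraviolet finite, so $\mu^2$ terms in its numerator can be dropped.

**Neither line enters.** Gluons and ghosts give $-{\rm Tr}\ln\mathcal M+2\,{\rm Tr}\ln(\mathbf H-\mu^2)$. A closed quark loop gives ${\rm Tr}\ln(\mathbf H+\mathbf E-\mu^2)$. We use $\det(\bar{\boldsymbol\Delta}\boldsymbol\Delta-\mu^2)=\det(\boldsymbol\Delta\bar{\boldsymbol\Delta}-\mu^2)$ and expand in $\mathbf E$. The linear term is traceless. The series stops at second order, because each entry of $\mathbf E$ contains a quark pair. With

$$\mathcal I^s=-2\,{\rm Tr}\ln(\mathbf H-\mu^2),\qquad \mathcal I^f=\frac{eG\beta}{D_y},$$

the quark loop is $-\mathcal I^s-\mathcal I^f$, and the gluon and ghost loops are $\mathcal I^s+2\mathcal I^f+e({\rm tr}K)\beta/D_y$.

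We now set aside $\mathcal I^s+2\mathcal I^f$ and put $\mu=0$ in everything else. We insert (2.5) and

$$\mathbf K_{iy}=-\bigl(\bar S|a\rangle[\kappa|+K|\kappa]\langle a|\ell_y\bigr)_i/D_y,\qquad (\mathbf K\bar{\boldsymbol\Delta})_{iy}=-\bigl(\bar S|a\rangle[\kappa|\bar\ell_y\bigr)_i/D_y .$$

The result is $\mathcal I=\mathcal I_1+\mathcal I_2+\mathcal I_3+\mathcal I_4$, where

$$\begin{aligned}\mathcal I_1={}&-\langle\rho\,\Phi^0\rangle+\Bigl(\langle\rho a\rangle[\kappa|-\frac{[\pi|}{D_0}\Bigr)\frac{\bar\ell_y|\phi\rangle}{D_y}-\frac{\langle c|\ell_z|d][\pi\tilde\omega]}{D_0}\\&-\bigl([\Psi|\bar S+\langle c|\ell_z|d]\langle\rho|\bigr)\Bigl(\frac{|\Phi\rangle}{D_z}-|a\rangle[\kappa\tilde\omega]\Bigr),\\ \mathcal I_2={}&-[dc]\frac{\langle\rho|S\bar\ell_z|c\rangle\langle c\,\Phi\rangle}{D_z}+[dc]\langle cb\rangle\Bigl(\langle\rho|S|\kappa]\langle a|\ell_y+\langle\rho a\rangle[\kappa|-\frac{[\pi|}{D_0}\Bigr)\frac{\bar\ell_z|c\rangle}{D_yD_z},\\ \mathcal I_3={}&\sum_{f,f'}[\boldsymbol\Psi_f|\Bigl(K\beta\,\bar U_{ff'}|a\rangle+\bar S|\sigma\rangle\,{\rm tr}(U_{ff'}\bar\ell_m)\Bigr)\frac{\langle a\phi_{f'}\rangle}{D_y},\\ \mathcal I_4={}&-\langle\Psi'\sigma\rangle+\frac{\langle a|\ell_y\bar J'|\sigma\rangle+\langle a|E'\ell_m\bar S|\sigma\rangle+e({\rm tr}K)\beta}{D_y}.\end{aligned}\tag{4.3}$$

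In $\mathcal I_3$ the factor $1/D_0$ is absorbed by (2.5). No term then has more than six denominators.

### 4.2 Logarithms

Give a term the index $\nu$, defined as the degree of its numerator minus its number of denominators. In counting the degree, treat both $w^\alpha$ and $w^2$ as linear.

A term with $\nu\le-3$ integrates to scalar boxes and triangles only. Indeed, eliminating $w^2$ in favor of a denominator leaves $N$-point integrals of rank at most $N-3$. Each step of tensor reduction lowers the rank by at least one and $N$ by at most one, so no bubble or rational term arises [20]. We write $\simeq$ for equality modulo such terms.

Any product $\ell_p\bar\ell_{p'}$ has degree one. Equations (2.4) and (2.5) therefore give these bounds:

| Quantity | $\nu$ at most |
|---|---|
| $S,\ \bar S$ | $0$ |
| $\rho,\ \sigma,\ G,\ K$ | $-1$ |
| $\rho S,\ \bar S\sigma,\ {\rm tr}K-2G$ | $-2$ |
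| $\langle\rho\,\sigma\rangle$ | $-3$ |

For ${\rm tr}K$, use $\ell_j\bar\ell_i=D_i+(x_j-x_i)\bar\ell_i$ in the first term of $K_{ij}$, and its mirror image in the second. Each yields $G_{ij}$ plus terms with $\nu\le-2$. Whenever a denominator $D_k$ appears twice in these products, one power cancels against $\bar\ell_k\ell_k$.

We also have $S\bar\ell_p=1-S\bar\Delta(p)$ and $\ell_p\bar S=1-\Delta(p)\bar S$. Hence

$$\begin{aligned}\mathcal I_2&\simeq-[dc]\frac{\langle\rho c\rangle\langle c\,\Phi\rangle}{D_z}+[dc]\langle cb\rangle\Bigl(\langle\rho a\rangle[\kappa|-\frac{[\pi|}{D_0}\Bigr)\frac{\bar\ell_y|c\rangle}{D_yD_z},\\ \mathcal I_4&\simeq-\langle\Psi'\sigma\rangle+\frac{\langle a|(\ell_y\bar J'+E')|\sigma\rangle}{D_y}+2\mathcal I^f .\end{aligned}$$

For the terms of $\mathcal I_3$ with $f=f'$, we use

$$K|\chi]=\bar S|a\rangle\beta-K\beta\,\bar\ell_y|a\rangle,\qquad 2\ell_f\cdot\ell_m=D_m+D_f-(\ell_f-\ell_m)^2 .$$

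The first relation follows from $|\chi]=\bar\Delta(y)|a\rangle\beta$. The parenthesis in $\mathcal I_3$, multiplied by $D_f$, becomes

$$\bar S|a\rangle\beta+K\beta(\bar\ell_f-\bar\ell_y)|a\rangle+\bar S|\sigma\rangle\bigl(D_f-(\ell_f-\ell_m)^2\bigr).$$

Only the first of these terms contributes with $\nu>-3$. For $(f,f')=(0,z)$ the trace has a numerator of degree two, so that term has $\nu\le-3$ too. Thus

$$\mathcal I_3\simeq\frac{\langle\rho a\rangle\beta\langle a\phi\rangle}{D_y}+\langle ab\rangle\frac{\bigl([\Psi|\bar S|a\rangle+\langle\rho c\rangle\langle a|\ell_y|d]\bigr)\beta}{D_yD_z}.$$

Two of the surviving terms have the form $\langle\rho_j\,g\rangle\langle u|\ell_y|v]/(D_yD_z)$ with constant spinors $g,u,v$. We apply $\langle rb\rangle\langle u|=\langle ub\rangle\langle r|+\langle ru\rangle\langle b|$ and telescope with (2.1):

$$\frac{\langle\rho_j\,g\rangle\langle u|\ell_y|v]}{D_yD_z}\simeq N_j\langle ub\rangle\Bigl(\frac1{D_0}-\frac1{D_j}\Bigr)\frac{\langle g|\ell_y|v]}{D_yD_z}+N_j\sum_{r\le j}\langle ru\rangle\langle g\,\omega_r\rangle[v\,\tilde\omega].$$

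Writing out $\bar S$, $\rho$ and $\sigma$ in the rest gives

$$\mathcal I\simeq\mathcal L+2\mathcal I^f-\langle\rho\,\Phi^0\rangle-\langle\Psi'\sigma\rangle.\tag{4.4}$$

The last two terms are scaleless. All boxes and triangles, including those in the discarded terms, are fixed by the cuts of $\mathcal I$. This gives (3.6).

### 4.3 Rational Terms

Equation (4.4) was derived at $\mu=0$. Restore $\mu^2$ in every denominator on its right side and in the discarded terms. Let $\mathcal R$ be the true integrand minus this expression.

Since $\mathcal R$ vanishes at $\mu=0$, it equals $\mu^2$ times a polynomial over distinct denominators. Its integral is therefore proportional to $\epsilon$ times an infrared-finite integral in $6-2\epsilon$ dimensions [21]. Only the ultraviolet pole of that integral matters. With $L=-w$ and $D=L^2-\mu^2$, the relevant large-momentum terms contribute

$$\frac{\mu^2}{D^3}\to\frac12,\qquad\frac{\mu^2L^\alpha L^\beta}{D^4}\to\frac{g^{\alpha\beta}}{12}.\tag{4.5}$$

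Suppose a piece of $\mathcal R$ begins as $C/D^2+C_{\alpha\beta}L^\alpha L^\beta/D^3$. Vanishing at $\mu=0$ forces this to equal $-\mu^2C/D^3$, so the piece contributes $-C/2$.

Apart from the diagonal part of ${\rm tr}K$, which is reproduced exactly, the only divergent terms are those containing $\mathbf K\bar{\boldsymbol\Delta}$ or $\boldsymbol\Delta\mathbf K$ in (4.1) and (4.2). Their expansion is

$$\mathbf K\bar{\boldsymbol\Delta}=\frac{\bar L+\bar P}{D}-\frac{2(L\cdot P)\bar L}{D^2}+O(L^{-3}),$$

and likewise for $\boldsymbol\Delta\mathbf K$ without the bars. There are three cases.

1. The term with $\langle c|\ell_z|d]$ diverges only logarithmically. Its leading behavior is reproduced by $\rho$, so it contributes nothing.

2. The four-dimensional forms of the off-diagonal entries have leading numerators quadratic in $L$, so they miss the term $\bar P/D$. The entry $J$ contributes $T/2$, and so does $J'$. The entries of $X$ between $\Psi$ and $\Phi$ contribute $\frac12\sum_{i<j}[\Psi_i\alpha_{ij}]\langle b\,\Phi_j\rangle$.

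3. For the block between $\psi$ and $\Phi^0$, take $x_0$ as origin. The true integrand has $C=-[\psi|\bar\Delta(x_0)|\Phi^0\rangle=0$. Its replacement $-\langle\rho\,\Phi^0\rangle$ has $C=\sum_{r\le j}N_j\langle br\rangle\langle\Phi^0_j|(x_r-x_0)|r]$, so $\mathcal R$ contributes half of this sum. The block between $\Psi'$ and $\chi$ is treated in the same way, with origin $x_m$.

These contributions add up to (3.4).

### 4.4 Closed Loops

Let $G^\flat$ be the expression (2.4) for $G$, with $\mu^2$ kept in its denominators. Repeating the calculation of section 2.3 with the last term of (2.1) retained gives

$$G^\flat(H-\mu^2)=1+\mu^2Z,\qquad Z_{ij}=R_{ij}\sum_{i<r\le j}\frac{\langle b|k_r(\bar x_j-\bar x_r)|b\rangle}{D_{r-1}D_r}.$$

Hence $G=G^\flat-\mu^2ZG$ exactly. The leading correction is Mahlon's [8]. At large momentum,

$$ZG=\frac t{D^3}-\frac{2L\cdot(t'+tX)}{D^4}+\cdots .$$

The correction is too convergent to affect $\mathcal I^f$, so (3.1) follows from (I.2) and (I.3).

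For $\mathcal I^s$ we need the gauge conditions $\Delta(y)\cdot J=0$ and $J'\cdot\Delta(y)=0$. The first holds because $\Delta(y)|\kappa]=|a\rangle\beta$. The second holds because $[\psi|\bar\Delta(y)|\phi\rangle=[\psi\,d]\langle cb\rangle=-[\Psi|\bar\Delta(y)|b\rangle$. Expanding the logarithm then gives

$$\mathcal I^s=\sum_{i\le j}\Bigl[\frac{8(\ell_y\cdot J'_i)\,G_{ij}\,(\ell_y\cdot J_j)}{D_y}-2G_{ij}\,J'_i\cdot J_j\Bigr]-2\sum_{j\ge i+2}\{G,\Delta\}_{ij}\cdot J''_{ji}.$$

A Feynman parameter turns $G^\flat$ into a superposition of free propagators,

$$G^\flat_{ij}=-R_{ij}\sum_{i<r\le j}\int_0^1d\tau\ n_r\cdot\partial_x\frac1{D_x}\Big|_{x=x_r-\tau k_r}.$$

The tensor bubble is $8\int(\ell_y\cdot J'_i)(\ell_y\cdot J_j)/(D_xD_y)=\Pi_{ij}(x-y)$. This gives the first line of (3.2). In the other two terms of $\mathcal I^s$, the contribution of $G^\flat$ is scaleless.

By (4.5), the correction $-\mu^2ZG$ adds $-\frac23t_{ij}J'_i\cdot J_j$ to the first term. It also gives

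$$\int G=-\frac t2,\qquad\int\{G,\Delta\}=-\frac12\{t,X\}+\frac13(t'+tX).$$

These produce the second line of (3.2). The $2\mathcal I^f$ set aside in section 4.1 and the $2\mathcal I^f$ in (4.4) give $4\Gamma^f$, which completes the derivation of (3.3).

### 4.5 Checks

**Poles, for all $n$.** The $1/\epsilon$ terms follow from appendix I and the Dirac equations. The first line of (3.5) gives $-\frac32T$, the two fractions containing $Y_j$ give $-T$, and the rest gives $-\frac12T$. The poles of $\Gamma^f$ and $\Gamma^s$ are $T$ and $-T/3$. The total is $\frac23T$. This matches the universal non-soft pole [22], whose coefficient is $\frac{11}6(n+2)-\frac{11}6n-3=\frac23$.

**The case $n=0$.** Here $(a,b,c,d)=(3,4,5,6)$, and

$$\Gamma^f=T\,B(s_{23}),\qquad \Gamma^s=-\tfrac13T\bigl(B(s_{23})+\tfrac23\bigr),$$

in agreement with ref. [1]. The rest can be compared by hand at a rational point. Take both spinor products to be determinants, with

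$$\begin{aligned}|1\rangle,\dots,|6\rangle&=(1,0),\,(1,1),\,(1,2),\,(1,-1),\,(0,1),\,(1,3),\\ |1],\dots,|6]&=(1,0),\,(0,1),\,(1,1),\,(1,-1),\,(8,-1),\,(-3,-1).\end{aligned}$$

Then $T=19/14$, and (3.4) and (3.5) give

$$\Gamma^{\log}+\Gamma^{\rm rat}=-\frac{27785}{8064}B(s_{23})+\frac{13}{12}B(s_{123})-\frac{451}{896}B(s_{234})-\frac{2431}{2016}B(s_{56})+\frac{179}{336}.$$

The same five numbers follow from the expression $TV^{++}-s_{56}F^{++}$ of ref. [1], after removing $4\Gamma^f+\Gamma^s$ and the weight-two terms. At this point (3.6) also reproduces the coefficient $-6/5$ of the one-mass box function ${\rm Ls}_{-1}(s_{12}/s_{123},s_{23}/s_{123})$.

## 5. Summary and Conclusions

Equations (3.1)–(3.6) give the leading-color split-helicity amplitude for a lepton pair, four quarks and any number of positive-helicity gluons. Parity gives the conjugate sequence. No recursion remains to be solved, and the depth of the sums does not grow with $n$. The formulas provide exact benchmarks for numerical one-loop programs at any multiplicity.

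The extension does not cover the other quark helicity configuration of ref. [1], its subleading-color and axial terms, or orderings with gluons between legs $a$ and $b$. We have also not simplified the coefficients (3.6) into minimal spinor expressions. The propagators (2.4) and the argument of section 4.3 do not depend on the quark helicities, so the other helicity configuration is a natural next case.

## Appendix I. Integral Functions

Consider faces $x-k$ and $x$ with $k^2=0$, and a third face $p$. Put $s=(x-k-p)^2$, $s'=(x-p)^2$ and $s_\tau=s'+\tau(s-s')$. The moments $M_l=\int_0^1d\tau\,\tau^l/s_\tau$ and $B_l=\int_0^1d\tau\,\tau^lB(s_\tau)$ are

$$M_0=\frac{B(s)-B(s')}{s'-s},\qquad M_l=\frac{s'M_{l-1}-1/l}{s'-s},\qquad B_l=\frac{B(s)+(s-s')M_{l+1}}{l+1}.\tag{I.1}$$

In the notation of ref. [1], $M_l=-{\rm L}_l(s/s')/s'$ for $l=0,1$. Invariants are continued by $s\to s+i0$.

Let $f(w)=f_0-\langle u|w|v]$. Every affine numerator is a sum of such functions. The bubble is

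$$\int\frac{f}{D_pD_{p'}}=f\Bigl(\frac{p+p'}2\Bigr)B\bigl((p-p')^2\bigr).\tag{I.2}$$

For triangles, we combine the two null-separated denominators with the parameter $\tau$. The other Feynman integral is then elementary. With $\mathcal F=f\bigl(\frac{x+p}2\bigr)M_0+\frac12\langle u|k|v]M_1$,

$$\begin{aligned}\int\frac{|\omega_r\rangle f}{D_p}&=(x_r-p)|r]\,\mathcal F+\tfrac12|u\rangle[vr]\,B_0, &&(x,k)=(x_r,k_r),\\ \int\frac{|\tilde\omega]f}{D_j}&=(\bar z-\bar x_j)|b\rangle\,\mathcal F+\tfrac12|v]\langle ub\rangle\,B_0, &&(x,k,p)=(z,k_b,x_j).\end{aligned}\tag{I.3}$$

For $r=m$ and $p=y$ one has $s'=0$. Doing the $\tau$ integral before expanding in $\epsilon$ shows that (I.1) and (I.3) still hold, with $B(0)=0$.

In the kinematics of the second line of (I.3), contraction with $k_b$ and $x_j-y$ gives

$$\int\frac{\ell_y}{D_jD_yD_z}=-(x_j-y)M_0+k_b\,\frac{2sM_0-B(s')}{s-s'}+\text{scalar triangle}.\tag{I.4}$$

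The four-propagator terms of (3.5) reduce to (I.2) and (I.3). Let $j\in\{r-1,r\}$ and $p\in\{y,z\}$, with signs $\eta_{r-1}=\eta_y=1$ and $\eta_r=\eta_z=-1$. For any constant spinors $u,v$,

$$\begin{aligned}\langle r|(x_r-y)|b]\,\langle u\,\omega_r\rangle[v\,\tilde\omega]={}&\sum_j\eta_j\frac{\langle u|(x_j-y)|b]\,[v\,\tilde\omega]}{D_j}+\sum_p\eta_p\frac{\langle r|(x_r-p)|v]\,\langle u\,\omega_r\rangle}{D_p}\\&-\sum_{j,p}\eta_j\eta_p\frac{\langle u|(x_j-p)|v]}{D_jD_p}.\end{aligned}\tag{I.5}$$

To prove this, write $x_r-y=\ell_r-\ell_y$ and apply (2.1) to legs $r$ and $b$. Then substitute $\ell_j=\ell_y+(x_j-y)$ and $\ell_p=\ell_r-(x_r-p)$, and apply (2.1) again.

The omitted terms are $\mu^2/(D_{r-1}D_rD_yD_z)$ times a numerator whose linear part is

$$\langle u|\bigl(L\bar k_rk_b-k_r\bar k_bL+2(k_b\cdot L)k_r-2(k_r\cdot L)k_b\bigr)|v]=0 .$$

They therefore integrate to $O(\epsilon)$ against any affine $f$.

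## Appendix II. The Current $J''$

Let $\nabla^\alpha W=[X^\alpha,W]$, acting on matrices with entries $W_{ji}$, $j\ge i+2$. The part of the Yang–Mills equation containing both quark lines is, in background gauge, $\bar\nabla\nabla\bar J''=\bar{\mathcal J}$. Its source is

$$\begin{aligned}\mathcal J^\alpha_{ji}={}&\tfrac12\bigl(\langle\Psi'_i|\gamma^\alpha|\chi_j]+\langle\Phi^0_j|\gamma^\alpha|\psi_i]+\langle\Phi_j|\gamma^\alpha|\Psi_i]\bigr)\\&+\bigl(2\Delta_\beta J^\alpha J'^\beta+2J^\beta J'^\alpha\Delta_\beta-\{\Delta^\alpha,J\cdot J'\}\bigr)_{ji},\end{aligned}$$

where $\Delta=\Delta(y)$, $J$ is a column and $J'$ is a row. Self-duality makes $\nabla\bar\nabla=\nabla^2$ a scalar operator, so

$$\bar J''=\bar\nabla\,(\nabla^2)^{-2}\,\nabla\bar{\mathcal J},\qquad (\nabla^2)^{-1}W=\sum_{k\ge l+2}\frac{\Lambda_k(\lambda)\,W\,\Lambda_l(\lambda)}{(x_k-x_l)^2}\bigg|_{|\lambda\rangle=(x_k-x_l)|\xi]}.$$

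Here $|\xi]$ is a generic spinor and $\Lambda_k=u_kv_k$, with

$$(u_k)_i=\frac{\langle b\lambda\rangle}{\langle b,i+1\rangle\cdots\langle k\lambda\rangle}\quad(i<k),\qquad (v_k)_j=\frac{\langle\lambda b\rangle}{\langle\lambda,k+1\rangle\cdots\langle jb\rangle}\quad(j>k).$$

The $k$-th entries of $u_k$ and $v_k$ equal one, and their other entries vanish.

The formula for the inverse follows from a shift argument of the type used in ref. [23]. The telescoping in (2.2) shows that $u_k$ and $v_k$ are right and left eigenvectors of $\langle\lambda|X$, with eigenvalue $\langle\lambda|x_k$. Shift $\nabla\to\nabla-\zeta|b\rangle[\xi|$. Since $\langle b|X$ is diagonal, only the diagonal of the triangular operator $\nabla^2$ changes. Its inverse thus has simple poles in $\zeta$ and vanishes at infinity.

At the pole labeled $(k,l)$, the shifted vector $x_k-x_l$ is null, with angle spinor $\lambda$. The projector $W\mapsto\Lambda_kW\Lambda_l$ is then annihilated on both sides by $\langle\lambda|\nabla$, and hence by $\nabla^2$. It is therefore the coefficient of the singular propagator. Summing the poles gives the stated inverse.
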